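# The complete hierarchy of hereditary sorting operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hereditary permutation class $\mathcal C$ defines a sorting procedure in which each step applies one permutation from $\mathcal C$. We determine the worst-case number of steps, up to a constant factor, for every class. There are exactly seven possibilities:
$$1,\quad \Theta(\log n),\quad \Theta(\log^2 n),\quad \Theta(\sqrt n\log n),\quad \Theta(n),\quad \Theta(n^2),\quad \infty .$$
We also characterize the classes at each level. This closes both ranges left open in the hierarchy theorem of Jelínek, Opler and Pekárek. The level $\Theta(\sqrt n\log n)$ is new and answers one of their questions.

## 1. Introduction

A *class* is a set of permutations closed under taking patterns. For a class $\mathcal C$, let $\mathcal C_n=\mathcal C\cap S_n$, and let $\mathcal C^{\circ k}$ be the set of compositions of $k$ members of $\mathcal C$ of equal length. This is again a class. Put
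$$|\pi|_{\mathcal C}=\min\{k\ge1:\pi\in\mathcal C^{\circ k}\},\qquad W_{\mathcal C}(n)=\max_{\pi\in S_n}|\pi|_{\mathcal C},$$
where $\min\emptyset=\infty$. Sorting $\pi$ takes $|\pi^{-1}|_{\mathcal C}$ steps, so $W_{\mathcal C}(n)$ is the *worst-case sorting time* $\mathrm{wst}(\mathcal C;n)$ of [JOP]. It is nondecreasing in $n$, because each $\mathcal C^{\circ k}$ is a class. We say that $\mathcal C$ *can sort* if $W_{\mathcal C}(n)$ is finite for all $n$.

### 1.1 The relevant classes

Write $\iota_n=12\cdots n$ and $\delta_n=n\cdots21$. Let $\mathcal I$ and $\mathcal D$ be the classes of increasing and decreasing permutations. The reverse of $\sigma\in S_n$ is $\sigma^r=\sigma\circ\delta_n$. Direct and skew sums are denoted by $\oplus$ and $\ominus$. For $\theta\in S_3$, the class $\theta[\mathcal I]$ is obtained by inflating each entry of $\theta$ to an increasing block, and $\theta[\mathcal D]$ is defined likewise. Blocks may be empty in all definitions of classes.

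* A *monotone juxtaposition* is the class of concatenations of two monotone sequences with prescribed directions, or the inverse of such a class. There are eight of them.
* $\mathcal L$ is the class of *layered* permutations, the direct sums of decreasing permutations.
* $\mathcal{PBT}$ is the class of direct sums of permutations $\iota_a\ominus\iota_b$.
* $\mathcal F$ is the class of direct sums of copies of $1$ and $21$. Its members perform disjoint adjacent swaps.

As in [JOP], let $\mathfrak X$ consist of the eight monotone juxtapositions and $\mathcal L,\mathcal L^r,\mathcal{PBT},\mathcal{PBT}^r$. We introduce a second family $\mathfrak Y$, consisting of the five classes
$$\mathcal D\oplus\mathcal I,\quad \mathcal I\oplus\mathcal D,\quad 132[\mathcal I],\quad 213[\mathcal I],\quad 321[\mathcal I]\tag{1}$$
and their reverses
$$\mathcal D\ominus\mathcal I,\quad \mathcal I\ominus\mathcal D,\quad 231[\mathcal D],\quad 312[\mathcal D],\quad 123[\mathcal D].$$
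A class is *$\mathfrak X$-avoiding* if no member of $\mathfrak X$ is a subclass of it, and similarly for $\mathfrak Y$.

The *reduced inversion number* $\mathrm{rin}(\pi)$ of [JOP] is the least number of transpositions of cyclically adjacent entries needed to turn $\pi$ into a cyclic shift of $\iota_n$ or $\delta_n$.

### 1.2 Previous results

Jelínek, Opler and Pekárek [JOP] proved that every class falls into one of five categories:

* $W_{\mathcal C}=1$;
* $\Omega(\log n)\le W_{\mathcal C}\le O(\log^2n)$;
* $\Omega(\sqrt n)\le W_{\mathcal C}\le O(n)$;
* $W_{\mathcal C}=\Theta(n^2)$;
* $W_{\mathcal C}=\infty$ for large $n$.

They posed two problems. The first was to determine the sorting times of $\mathcal L$ and $\mathcal{PBT}$. Kozma [K] recently proved $W_{\mathcal L}(n)=\Theta(\log^2n)$. By the simulations in [JOP], the same follows for $\mathcal L^r$, $\mathcal{PBT}$ and $\mathcal{PBT}^r$. This does not determine the sorting times of all classes in the polylogarithmic range, since a larger class may sort faster.

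The second problem asks whether some $\mathfrak X$-avoiding class has sorting time $o(n)$. The general lower bound for these classes was $\Omega(\sqrt n)$, while all examples known in [JOP] needed $\Omega(n)$ steps. I know of no later progress on this problem.

### 1.3 New results

**Theorem 1.** For every class $\mathcal C$, the function $W_{\mathcal C}(n)$ is given by the first line of the following table whose condition holds. Every line occurs.

| Line | Condition on $\mathcal C$ | $W_{\mathcal C}(n)$ |
|---|---|---|
| 0 | cannot sort | $\infty$ for large $n$ |
| 1 | contains all permutations | $1$ |
| 2 | contains a monotone juxtaposition | $\Theta(\log n)$ |
| 3 | contains $\mathcal L$, $\mathcal L^r$, $\mathcal{PBT}$ or $\mathcal{PBT}^r$ | $\Theta(\log^2 n)$ |
| 4 | contains $\mathcal F$ or $\mathcal F^r$, and also a member of $\mathfrak Y$ | $\Theta(\sqrt n\log n)$ |
| 5 | $\mathrm{rin}$ is unbounded on $\mathcal C$ | $\Theta(n)$ |
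| 6 | none of the above | $\Theta(n^2)$ |

Lines 0, 1, 2 and 6, and the upper bounds in lines 3 and 5, come from [JOP]. The classes in line 0 are listed in [JOP, Proposition 3.1]. The following four results are new and supply the rest. "Almost all" means all but $o(n!)$ members of $S_n$, and implied constants may depend on $\mathcal C$.

**Theorem 2.** If $\mathcal C$ contains $\mathcal F$ or $\mathcal F^r$, and also a member of $\mathfrak Y$, then $W_{\mathcal C}(n)=O(\sqrt n\log n)$.

**Theorem 3.** If $\mathcal C$ is $\mathfrak X$-avoiding, then $|\pi|_{\mathcal C}=\Omega(\sqrt n\log n)$ for almost all $\pi\in S_n$.

**Theorem 4.** A class $\mathcal C$ contains no monotone juxtaposition if and only if $\mathcal C\subseteq\mathcal L^{\circ k}$ for some $k$. For such a class, $|\pi|_{\mathcal C}=\Omega(\log^2n)$ for almost all $\pi\in S_n$.

**Theorem 5.** If $\mathcal C$ is $\mathfrak Y$-avoiding, then $|\pi|_{\mathcal C}=\Omega(n)$ for almost all $\pi\in S_n$.

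In particular, the second problem of [JOP] has a positive answer. The class $\mathcal F\cup(\mathcal D\oplus\mathcal I)$ allows either a round of adjacent swaps or one prefix reversal. It is $\mathfrak X$-avoiding and sorts in $\Theta(\sqrt n\log n)$ steps, although each kind of move alone needs $\Theta(n)$.

## 2. Conventions and quoted results

We think of $n$ tokens in positions $1,\dots,n$. The move $\sigma$ sends the token in position $i$ to position $\sigma(i)$. Its *displacement* is
$$\operatorname{disp}(\sigma)=\sum_i|\sigma(i)-i|.$$
We call $\sigma$ a *$k$-exchange* if $[n]$ can be partitioned into at most $k$ intervals, each of which $\sigma$ maps monotonically onto an interval.

Besides the Erdős–Szekeres theorem, we use the following results. References to [JOP] follow the numbering of its arXiv version.

**Fact A** [JOP].

1. If $\mathcal C$ omits some permutation, then $W_{\mathcal C}=\Omega(\log n)$ (Proposition 7.1).
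2. If $\mathcal C$ contains a member of $\mathfrak X$, then $W_{\mathcal C}=O(\log^2n)$. If it contains a monotone juxtaposition, then $W_{\mathcal C}=O(\log n)$ (Proposition 6.11 and its proof).
3. If $\mathrm{rin}$ is unbounded on $\mathcal C$, then $W_{\mathcal C}=O(n)$. If $\mathrm{rin}$ is bounded on $\mathcal C$ and $\mathcal C$ can sort, then $W_{\mathcal C}=\Theta(n^2)$ (Propositions 4.4 and 5.7, Corollary 5.5).

**Fact B** [JOP, Proposition 6.3]. For each $\mathfrak X$-avoiding class $\mathcal C$ there is a constant $K$ as follows. The diagram of every $\sigma\in\mathcal C$ can be divided into a grid with at most $K$ rows and $K$ columns so that, in each cell:

* the set of positions and the set of values are each a union of at most $K$ intervals;
* if the cell has $r$ points, then its pattern or the reverse of its pattern has at most $Kr$ inversions.

**Fact C** ([HuV], [HoV]; see [JOP, Fact 4.1]). If $\mathcal C$ contains no monotone juxtaposition and contains neither $\mathcal F$ nor $\mathcal F^r$, then $|\mathcal C_n|$ is bounded by a polynomial in $n$.

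**Fact D** (odd–even sort [Ha]). Every permutation of length $r$ belongs to $\mathcal F^{\circ r}$.

**Fact E** (the Beneš network [Be]). For $d\geq1$, every permutation of $\{0,1\}^d$ is a composition of $2d-1$ *stages*. A stage selects one coordinate and swaps some pairs of strings that differ only in that coordinate.

## 3. Sorting in $O(\sqrt n\log n)$ steps

**Proof of Theorem 2.** Let $\mathcal Z$ be $\mathcal F$ or a class in (1). If $\mathcal Z^r\subseteq\mathcal C$, then $\mathcal D\subseteq\mathcal C$, and the identity $\sigma=\sigma^r\circ\delta_n$ gives $\mathcal Z\subseteq\mathcal C^{\circ2}$. At the cost of a factor of two, we may therefore assume that the moves of $\mathcal F$ and of one class in (1) are available.

*Moving blocks.* Let $A,B,C$ denote consecutive, possibly empty, strings of tokens making up the whole sequence. The operation $ABC\to BAC$ takes:

* one move of $213[\mathcal I]$;
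* two moves of $321[\mathcal I]$, namely $ABC\to CBA\to BAC$, where the second move uses the blocks $C$, $BA$ and an empty block;
* three moves of $\mathcal D\oplus\mathcal I$, namely $ABC\to A^rBC\to B^rAC\to BAC$.

This operation cyclically shifts a prefix. Suppose the sequence is divided into $m$ blocks. For $j=m,m-1,\dots,2$, we can shift the first $j$ blocks so that a prescribed one of them lands in place $j$. Thus $O(m)$ moves put the blocks in any order without changing their interiors. The remaining classes $132[\mathcal I]$ and $\mathcal I\oplus\mathcal D$ achieve the same by the mirror-image procedure.

*Simulating a stage.* Since $W_{\mathcal C}$ is nondecreasing, it suffices to treat $n=m^2$ with $m=2^k$. Number the positions $0,\dots,n-1$, identify them with strings of $2k$ bits, and divide them into $m$ consecutive blocks of length $m$. Consider a stage from Fact E.

If its coordinate is one of the $k$ low bits, the stage permutes each block internally. As $\mathcal F$ is closed under direct sums, Fact D performs all these permutations simultaneously in $m$ moves.

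If its coordinate is one of the $k$ high bits, flipping that bit matches the blocks in pairs, and the stage permutes the tokens within each pair. Use $O(m)$ moves to make matched blocks adjacent. Perform the required permutations within all the pairs simultaneously, using $2m$ moves of $\mathcal F$. Then return the blocks to their places in $O(m)$ moves.

There are $4k-1$ stages, so the total is $O(mk)=O(\sqrt n\log n)$. ∎

## 4. The matching lower bound

We colour the tokens and measure how tightly the colours are clustered. Entropy potentials of this kind go back to Floyd [Fl] and Aggarwal and Vitter [AV]. Kozma [K] uses a sliding-window version with the same colouring as below. We use an exponential kernel in place of windows. This makes the potential Lipschitz with respect to displacement, with no logarithmic loss.

Let $n\ge 2$ and $m=\lfloor\sqrt n\rfloor$. Give token $x\in[n]$ the colour $\lceil x/m\rceil$. Write $x\sim y$ if $x$ and $y$ have the same colour, including when $x=y$. An *arrangement* is a permutation $p\in S_n$, where $p(x)$ is the position of token $x$. A move $\sigma$ changes $p$ to $\sigma\circ p$. For an integer $b\ge1$, define
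$$Z_x(p)=\sum_{y\sim x}e^{-|p(x)-p(y)|/b},\qquad \Phi_b(p)=\sum_{x}\ln Z_x(p).$$
We have $Z_x(p)\ge1$, so $\Phi_b(p)\ge0$. Also, $\Phi_b(p)$ is nondecreasing in $b$. We will use the inequality $\sum_{j\ge1}e^{-j/b}\le b$.

**Lemma 6.** For every finite $A\subset\mathbb R$ and every $t\in\mathbb R$,
$$\sum_{a\in A}\frac{e^{-|a-t|/b}}{\sum_{a'\in A}e^{-|a-a'|/b}}\le 9 .$$

*Proof.* Partition $\mathbb R$ into the intervals $[t+jb,t+(j+1)b)$ and $[t-(j+1)b,t-jb)$, for $j\ge0$. Suppose such an interval contains $r\ge1$ points of $A$. For each of them, the numerator is at most $e^{-j}$ and the denominator is at least $r/e$. The interval therefore contributes at most $e^{1-j}$. The total is at most $2e^2/(e-1)<9$. ∎

**Lemma 7.** For all $p,\sigma\in S_n$,
$$|\Phi_b(\sigma\circ p)-\Phi_b(p)|\le \frac{10\operatorname{disp}(\sigma)}{b}.$$

*Proof.* Put $q=\sigma\circ p$ and $d_x=|q(x)-p(x)|$, so that $\sum_xd_x=\operatorname{disp}(\sigma)$. For $x\sim y$, let
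$$a_{xy}=e^{-|p(x)-p(y)|/b}/Z_x(p).$$
For fixed $x$ we have $\sum_{y\sim x}a_{xy}=1$. For fixed $y$, Lemma 6 gives $\sum_{x\sim y}a_{xy}\le9$. The triangle inequality and the concavity of the logarithm give
$$\ln\frac{Z_x(q)}{Z_x(p)}\ \ge\ \ln\sum_{y\sim x}a_{xy}e^{-(d_x+d_y)/b}\ \ge\ -\frac1b\sum_{y\sim x}a_{xy}(d_x+d_y).$$
Summing over $x$ yields $\Phi_b(q)-\Phi_b(p)\ge-10\operatorname{disp}(\sigma)/b$. Exchanging $p$ and $q$ gives the other inequality. ∎

**Lemma 8.** If $\rho$ is a $k$-exchange, then for all $p$,
$$|\Phi_b(\rho\circ p)-\Phi_b(p)|\le18(k-1)b.$$

*Proof.* For an interval $J$ of positions, define $Z_x^J$ and $\Phi^J$ as above, but using only the tokens located in $J$. Suppose $J$ is cut into a nonempty left part $J_1$ and a nonempty right part $J_2$. We claim that
$$0\le\Phi^J-\Phi^{J_1}-\Phi^{J_2}\le18b.\tag{2}$$
The first inequality holds because cutting only removes terms from the sums $Z_x^J$. For the second, put $t=\max J_1$. By $\ln(1+z)\le z$ and Lemma 6,
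$$\sum_{x:\,p(x)\in J_1}\ln\frac{Z_x^J}{Z_x^{J_1}}
\le\sum_{y:\,p(y)\in J_2}e^{-(p(y)-t)/b}\sum_{\substack{x\sim y\\ p(x)\in J_1}}\frac{e^{-(t-p(x))/b}}{Z_x^{J_1}}
\le9\sum_{j\ge1}e^{-j/b}\le9b.$$
By symmetry, the tokens in $J_2$ also contribute at most $9b$. This proves (2).

Let $\Sigma$ be the sum of $\Phi^J$ over the intervals $J$ defining the exchange $\rho$. Applying (2) at most $k-1$ times shows that
$$\Sigma\le\Phi_b(p)\le\Sigma+18(k-1)b.$$
The map $\rho$ sends each of these intervals isometrically onto an interval, so the image intervals give the same sum $\Sigma$ in the arrangement $\rho\circ p$. Hence $\Phi_b(\rho\circ p)$ lies in the same range. ∎

**Lemma 9.** Almost all $\pi\in S_n$ satisfy, simultaneously for all integers $1\le b\le m$,
$$\Phi_b(\iota_n)-\Phi_b(\pi)\ge(n-m)\ln b-n-n\sqrt{\ln n}.\tag{3}$$

*Proof.* At least $n-m$ tokens belong to colour classes of size exactly $m$. In the arrangement $\iota_n$, each such token has at least $b$ tokens of its colour within distance $b$, so $Z_x\ge b/e$. Thus $\Phi_b(\iota_n)\ge(n-m)\ln b-n$.

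Now take $\pi$ uniformly at random and use the scale $b=m$. For $y\neq x$, conditionally on $\pi(x)$, the position $\pi(y)$ is uniform among the other $n-1$ positions. Hence
$$\mathbb E\,Z_x(\pi)\le1+(m-1)\frac{2m}{n-1}\le3.$$
By Jensen's inequality, $\mathbb E\,\Phi_m(\pi)\le n\ln3$. By Markov's inequality, $\Phi_m(\pi)\le n\sqrt{\ln n}$ with probability $1-o(1)$. Finally, $\Phi_b(\pi)\le\Phi_m(\pi)$ for $b\le m$. ∎

**Proof of Theorem 3.** Let $K$ be as in Fact B, and let $\sigma\in\mathcal C_n$. Let $A_1,\dots,A_s$, with $s\le K^2$, be the position sets of the nonempty cells. Partition $[n]$ into consecutive intervals $E_1,\dots,E_s$ with $|E_j|=|A_j|$.

Let $\rho_1$ map each $A_j$ monotonically onto $E_j$. It does so increasingly if the cell has at most $K|A_j|$ inversions, and decreasingly otherwise. Let $\rho_2$ map each $E_j$ increasingly onto $\sigma(A_j)$. Both maps are $K^3$-exchanges, and
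$$\sigma=\rho_2\circ\beta\circ\rho_1,$$
where $\beta$ is the direct sum of the cell patterns, reversed where $\rho_1$ is decreasing. By Fact B, $\beta$ has at most $Kn$ inversions. Since $|\beta(i)-i|$ is at most the number of inversions involving position $i$, we get $\operatorname{disp}(\beta)\le2Kn$.

By Lemmas 7 and 8, applying $\sigma$ to any arrangement changes $\Phi_m$ by at most
$$36K^3m+20Kn/m=O(\sqrt n).$$
By Lemma 9, almost all $\pi$ satisfy $\Phi_m(\iota_n)-\Phi_m(\pi)\ge(\tfrac12-o(1))\,n\ln n$. Reaching such a $\pi$ from $\iota_n$ therefore takes $\Omega(\sqrt n\log n)$ moves. ∎

We will also need Kozma's lower bound for $\mathcal L$. It is stated in [K] for the worst case. His method of summing over dyadic scales, applied to the lemmas above, gives it for almost all permutations.

**Proposition 10** (after Kozma [K]). Almost all $\pi\in S_n$ satisfy $|\pi|_{\mathcal L}=\Omega(\log^2n)$.

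*Proof.* Let $\Psi=\sum_b\Phi_b$, where $b$ ranges over the powers of two in $[1,m]$. Summing (3) gives $\Psi(\iota_n)-\Psi(\pi)=\Omega(n\log^2n)$ for almost all $\pi$.

The reversal of one interval of length $\ell$ is a 3-exchange with displacement at most $\ell^2$. It therefore changes $\Psi$ by at most
$$\sum_{b\le\ell}36b+\sum_{b>\ell}10\ell^2/b\le92\ell,$$
where both sums run over powers of two. A layered move reverses disjoint intervals, so it changes $\Psi$ by at most $92n$. ∎

## 5. Factoring into layered permutations

Consider a sequence of distinct integers. A *link* is a pair of entries in adjacent positions. A link *crosses* a half-integer $t$ if $t$ lies between its two entries. The *width* $w$ of the sequence is the maximum, over $t$, of the number of links crossing $t$.

Width depends only on the relative order of the entries, and deleting entries cannot increase it. So if $\alpha$ is a pattern of $\sigma$, then $w(\alpha)\le w(\sigma)$ and $w(\alpha^{-1})\le w(\sigma^{-1})$.

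The next lemma is standard; compare [HuV, Proposition 3.2].

**Lemma 11.** If $\mathcal C$ contains no monotone juxtaposition, then $w(\sigma)$ and $w(\sigma^{-1})$ are bounded over $\sigma\in\mathcal C$.

*Proof.* Suppose $w$ is unbounded on $\mathcal C$. Then members of $\mathcal C$ have arbitrarily long subsequences $l_1h_1l_2h_2\cdots l_qh_q$ in which every $l_i$ is smaller than every $h_j$. Apply the Erdős–Szekeres theorem twice, keeping or deleting whole pairs $l_ih_i$. We may then assume that $(l_i)$ and $(h_i)$ are both monotone, with $q$ still arbitrarily large.

One of the four choices of directions occurs for unbounded $q$. Selecting one entry from each pair produces every permutation of length $q$ in the corresponding monotone juxtaposition. Hence $\mathcal C$ contains that juxtaposition, a contradiction. The same argument applies to $\mathcal C^{-1}$. ∎

**Lemma 12.** Every direct sum of $k$-exchanges belongs to $\mathcal L^{\circ2k}$.

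*Proof.* To perform one $k$-exchange, place its pieces from left to right. One reversal of a string of whole pieces brings the next piece into place, and a second corrects its orientation if needed. This takes at most $2k$ reversals. Since $\mathcal L$ contains the identities and is closed under direct sums, all summands can be handled simultaneously. ∎

**Proposition 13.** If $w(\sigma)\le u$ and $w(\sigma^{-1})\le v$, then $\sigma$ is a composition of at most $u(4v+3)$ layered permutations.

*Proof.* We use induction on $u$. If $u=0$, then $\sigma$ has length at most one and is the empty composition. Let $u\ge1$ and $\sigma\in S_n$. We may assume that $w(\sigma)=u$.

*Step 1: a greedy partition.* Partition the positions from left to right into intervals $J_1,\dots,J_s$, each as long as possible subject to $w(\sigma|_{J_i})\le u-1$. This is possible because a single entry has width zero. We have $s\ge2$.

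For $i<s$, let $J_i^+$ be $J_i$ together with the next position, and put $J_s^+=J_s$. Let $R_i$ be the real interval $[\min\sigma(J_i^+),\max\sigma(J_i^+)]$. The intervals $R_i$ and $R_{i+1}$ intersect, so their union is an interval.

For $i<s$, the maximality of $J_i$ gives a half-integer $t_i$ crossed by $u$ links of $\sigma|_{J_i^+}$. Since $w(\sigma)=u$, no other link of $\sigma$ crosses $t_i$. The sequences $\sigma|_{J_j^+}$ have pairwise disjoint sets of links, and the links of $\sigma|_{J_j^+}$ cross every half-integer in $R_j$. Consequently,
$$t_i\in R_i,\qquad t_i\notin R_j\quad\text{for all }j\ne i.\tag{4}$$
In particular, the $t_i$ are distinct.

*Step 2: the sequence $t_1,\dots,t_{s-1}$ is monotone.* Let $1<i<s-1$. The interval $R_{i-1}\cup R_i$ contains $t_{i-1}$ and $t_i$ but not $t_{i+1}$. So $t_{i+1}$ is not between the other two. Similarly, $t_{i-1}$ is not between $t_i$ and $t_{i+1}$. Thus $t_i$ is the middle one of the three, which proves monotonicity.

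Replacing $\sigma$ by $\delta_n\circ\sigma$ preserves both widths and the partition, and reflects the $t_i$. At the cost of one layered factor, we may therefore assume that $t_1<\dots<t_{s-1}$.

*Step 3: bands of values.* Cut $[n]$ at $t_1,\dots,t_{s-2}$ into intervals $V_1<\dots<V_{s-1}$, which we call bands. By (4),
$$\sigma(J_i)\subseteq V_i\cup V_{i+1}\quad(i\le s-2),\qquad\sigma(J_{s-1}\cup J_s)\subseteq V_{s-1}.\tag{5}$$
The last inclusion holds because the interval $R_{s-1}\cup R_s$ contains $t_{s-1}$ and none of $t_1,\dots,t_{s-2}$.

Let $\alpha_i$ be the pattern of $\sigma|_{J_i}$. Let $\tau$ be obtained from $\sigma$ by sorting the entries within each $J_i$ increasingly. Then
$$\sigma=\tau\circ(\alpha_1\oplus\dots\oplus\alpha_s).$$
Each $\alpha_i$ has $w(\alpha_i)\le u-1$ and $w(\alpha_i^{-1})\le v$. Apply the induction hypothesis to all the $\alpha_i$ simultaneously, padding with identities. Their direct sum is then a composition of at most $(u-1)(4v+3)$ layered permutations.

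*Step 4: factoring $\tau$.* By (5), the index of the band containing $\tau(x)$ is nondecreasing in $x$. Hence $\tau$ maps each band onto itself and is the direct sum of its restrictions to the bands.

Fix a band $V$. By (5), its values occur in at most three consecutive intervals $J_i$. Suppose $y,y+1\in V$ occur in different intervals. Then the link $(\sigma^{-1}(y),\sigma^{-1}(y+1))$ of $\sigma^{-1}$ crosses one of the at most two boundaries between those intervals. This happens for at most $2v$ values of $y$.

Thus $V$ splits into at most $2v+1$ runs of consecutive values, each occurring within a single $J_i$. In $\tau$, each run occupies consecutive positions in increasing order. So $\tau$ is a direct sum of $(2v+1)$-exchanges, and Lemma 12 gives $\tau\in\mathcal L^{\circ(4v+2)}$.

The total number of factors is at most $1+(4v+2)+(u-1)(4v+3)=u(4v+3)$. ∎

**Proof of Theorem 4.** If $\mathcal C$ contains no monotone juxtaposition, then Lemma 11 and Proposition 13 give $\mathcal C\subseteq\mathcal L^{\circ k}$ for some $k$.

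Now suppose $\mathcal C\subseteq\mathcal L^{\circ k}$. Then $|\pi|_{\mathcal C}\ge|\pi|_{\mathcal L}/k$, which is $\Omega(\log^2n)$ for almost all $\pi$ by Proposition 10. By Fact A(2), $\mathcal C$ contains no monotone juxtaposition. ∎

## 6. The linear lower bound

An *arc* of $[n]$ is a possibly empty interval or the complement of one. For $A\subseteq[n]$, put
$$\Delta(A)=\min\{|A\mathbin{\triangle}I|: I\text{ is an arc}\}.$$
This quantity is unchanged when $A$ is replaced by its complement.

**Lemma 14.** If $\mathcal C$ is $\mathfrak Y$-avoiding, there is a constant $M$ such that $\Delta(\sigma(I))\le M$ for every $n$, every $\sigma\in\mathcal C_n$ and every arc $I$ of $[n]$.

*Proof.* In each of the ten classes of $\mathfrak Y$, consider the permutation whose two or three blocks all have length $k$. It contains every member of that class of length at most $k$. We can therefore fix $k\ge2$ such that none of these ten permutations belongs to $\mathcal C$. Call them *forbidden*. Put $h=16k^2$ and $M=4h$, and suppose for a contradiction that $\Delta(\sigma(I))>M$.

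*Step 1: four alternating sets.* Let $z$ be the binary word of length $n$ with $z_y=1$ exactly when $y\in\sigma(I)$. Since $n>4h$, some symbol occurs at least $h$ times. Complementing $I$ if necessary, assume that 1 is the first symbol to reach $h$ occurrences.

We claim that $z$ contains $1^h0^h1^h0^h$ as a subsequence. Cut $z$ after its $h$-th one, then after $h$ further zeros, and then after $h$ further ones. If the word ends during this process, the remaining factors are empty. If the claim fails, the first, second and fourth factors each contain at most $h$ zeros, and the third contains at most $h$ ones. Changing these at most $4h$ symbols gives a word of the form $1^*0^*1^*$. This word describes an arc, contradicting $\Delta(\sigma(I))>4h$.

So the diagram of $\sigma$ contains four sets $B_1,B_2,B_3,B_4$ of $h$ points each, with each set entirely below the next. The positions of $B_1\cup B_3$ lie in $I$, and those of $B_2\cup B_4$ lie outside $I$.

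*Step 2: making them monotone blocks.* By the Erdős–Szekeres theorem, shrink each $B_i$ to a monotone set of $4k$ points. Scan from left to right until $k$ points of some set have been seen. Keep those $k$ points, discard the rest of that set, and discard the scanned points of the other sets. Continue the scan with the remaining sets.

In each round, every unfinished set loses fewer than $k$ points, so all four rounds succeed. We obtain four monotone blocks of size $k$, still called $B_i$, which are pairwise separated both in position and in value.

*Step 3: a forbidden pattern.* If one block is increasing and another is decreasing, these two form $\delta_k\oplus\iota_k$, $\iota_k\oplus\delta_k$, $\delta_k\ominus\iota_k$ or $\iota_k\ominus\delta_k$. All four are forbidden. So the blocks all have the same direction.

Place the positions on a circle. Since $I$ is an arc, $B_2$ and $B_4$ lie on the same side of a chord joining $B_1$ to $B_3$. The triples $(B_1,B_2,B_3)$ and $(B_1,B_3,B_4)$ therefore have opposite cyclic orientations. Both are listed in increasing order of value. Hence one triple of blocks forms a pattern in $\{123,231,312\}$, and the other forms a pattern in $\{132,213,321\}$.

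If the blocks are decreasing, the former triple is forbidden. If they are increasing, the latter is forbidden. Either case contradicts $\sigma\in\mathcal C$. ∎

**Proof of Theorem 5.** Let $\sigma\in\mathcal C_n$ and $A\subseteq[n]$, and choose an arc $I$ nearest to $A$. Since $|\sigma(A)\mathbin\triangle\sigma(I)|=|A\mathbin\triangle I|$, Lemma 14 gives
$$\Delta(\sigma(A))\le\Delta(A)+M.$$
With $H=\{1,\dots,\lfloor n/2\rfloor\}$, it follows that $\Delta(\pi(H))\le M|\pi|_{\mathcal C}$ for every $\pi$.

There are $O(n^2)$ arcs. So the number of sets $A$ with $\Delta(A)\le n/4$ is at most
$$O(n^2)\sum_{j\le n/4}\binom nj=o\left(\binom n{\lfloor n/2\rfloor}\right).$$
For uniformly random $\pi$, the set $\pi(H)$ is uniform among the sets of size $\lfloor n/2\rfloor$. Thus $|\pi|_{\mathcal C}\ge n/(4M)$ for almost all $\pi$. ∎

## 7. Proof of Theorem 1

Line 0 follows because $W_{\mathcal C}$ is nondecreasing, and line 1 is immediate. In each remaining case we assume that no earlier line applies.

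**Line 2** follows from Fact A(1) and A(2).

**Line 3.** The upper bound is Fact A(2). The class contains no monotone juxtaposition, so Theorem 4 gives the lower bound.

**Line 4.** The upper bound is Theorem 2. The class is $\mathfrak X$-avoiding, so Theorem 3 gives the lower bound.

**Line 5.** The upper bound is Fact A(3). Since line 4 does not apply, either $\mathcal C$ is $\mathfrak Y$-avoiding, or it contains neither $\mathcal F$ nor $\mathcal F^r$. In the first case, Theorem 5 gives the lower bound. In the second, Fact C gives $|\mathcal C_n|\le n^c$ for some constant $c$ and all $n\ge2$. With $T=W_{\mathcal C}(n)$, counting compositions gives $n!\le Tn^{cT}$, so $T=\Omega(n)$.

**Line 6** is Fact A(3).

It remains to see that every line occurs. Lines 0, 1, 2 and 3 are realized by $\mathcal I$, the class of all permutations, a monotone juxtaposition, and $\mathcal L$. Lines 5 and 6 are realized by $\mathcal F$ and by the class that allows at most one adjacent swap; their sorting times are $\Theta(n)$ and $\Theta(n^2)$ [JOP, Section 2].

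For line 4, take $\mathcal C=\mathcal F\cup(\mathcal D\oplus\mathcal I)$. It can sort by Fact D, and it contains none of $231$, $312$ and $1432$. The class $\mathcal L$ contains $1432$, and every other member of $\mathfrak X$ contains $231$ or $312$. So $\mathcal C$ is $\mathfrak X$-avoiding and falls under line 4. ∎
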